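\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Realization of Algebraic Numbers by Sasaki--Einstein Volumes and Local Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
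We prove a converse to the theorem of Martelli--Sparks--Yau that the volume of a Sasaki--Einstein manifold, divided by that of the round sphere, is algebraic. In each odd dimension at least seven, every positive real algebraic number is a rational multiple of such a volume ratio. The manifolds can be taken simply connected, toric and of rank two, with Reeb vector generating any prescribed real number field, other than $\bQ$, that contains the given number. In particular, irregular Sasaki--Einstein manifolds can have rational volume ratio. As an application, the local volumes of klt singularities are exactly the positive real algebraic numbers.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex, and all Sasaki--Einstein manifolds are compact and connected. Martelli, Sparks and Yau \cite{MSY08} proved that for a Sasaki--Einstein manifold $L$ of dimension $2n-1$, the volume ratio
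\[
\nu(L):=\mathrm{Vol}(L)/\mathrm{Vol}(S^{2n-1})
\]
is an algebraic number, and they raised the question of what kinds of algebraic numbers arise. The same question makes sense for the local volume $\hvol(x,X)$ of a klt singularity \cite{Li18}, which equals $n^n\nu(L)$ when $X$ is the cone over $L$. We answer the first question up to rational factors for every $n\ge4$ (see Theorem \ref{t-volume}), and the second exactly when the dimension is allowed to vary (see Theorem \ref{t-local}).

For a toric cone, the Reeb vector is the critical point of an explicit rational function and the volume is its critical value. Prescribing both is therefore a Diophantine problem in the vertices of a polytope. We solve it inside families in which the link is always smooth and the volume function varies in a very simple way.

\subsection{Main results}

\begin{thm}[Realization of volumes: Sasaki--Einstein manifolds]\label{t-volume}
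Fix $n\ge4$. A positive real number $\alpha$ is algebraic if and only if there is a Sasaki--Einstein manifold $L$ of dimension $2n-1$ with $\nu(L)\in\bQ_{>0}\cdot\alpha$.
\end{thm}

The rational factor cannot be dropped, since in a fixed dimension the volumes accumulate only at $0$ \cite{XZ24}.

The closure of the Reeb flow of $L$ is a torus, whose dimension is the \emph{rank} of $L$. Let $K(L)\subset\bR$ be the field generated by the coordinates of the Reeb vector in an integral basis of the Lie algebra of this torus. By \cite{MSY08}, $K(L)$ is a number field and $\nu(L)\in K(L)$. One has $K(L)=\bQ$ exactly when $L$ is quasi-regular. Theorem \ref{t-volume} follows from a more precise result, which shows that there is no further relation between $K(L)$ and the class of $\nu(L)$ modulo $\bQ_{>0}$.

\begin{thm}[Simultaneous realization of the field and the volume]\label{t-main}
Let $n\ge4$, let $K\subset\bR$ be a number field different from $\bQ$, and let $\alpha\in K$ be positive. Then there are simply connected toric Sasaki--Einstein manifolds $L$ of dimension $2n-1$ and rank two, with arbitrarily large second Betti number, such that
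\[
K(L)=K\qquad\text{and}\qquad \nu(L)\in\bQ_{>0}\cdot\alpha .
\]
\end{thm}

The first irrational volume ratios were the quadratic ones of Gauntlett, Martelli, Sparks and Waldram \cite{GMSW04}. On the basis of such examples, it was conjectured in \cite[(1.19)]{MSY08} that $\nu(L)$ has degree $(n-1)^{\mathrm{rank}(L)-1}$ over $\bQ$. That conjecture is disproved in the recent preprint \cite{SAD26}, which is the work closest to ours. It shows that the degree is unbounded among toric five-manifolds of rank three, and it determines the largest degree for toric five-manifolds with a given second Betti number. Algebraic degrees in the corresponding problem on Santal\'o points of polytopes are studied in \cite{PT24}. These results concern degrees. Theorem \ref{t-main} prescribes the number field and, up to a rational factor, the number itself. It also shows that the volume can be arithmetically much simpler than the Reeb vector.

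\begin{cor}\label{c-degree}
Let $n\ge4$, and let $F\subset K\subset\bR$ be number fields with $K\ne\bQ$. Then there is a Sasaki--Einstein manifold $L$ of dimension $2n-1$ and rank two with $\bQ(\nu(L))=F$ and $K(L)=K$. In particular, there are irregular Sasaki--Einstein manifolds of dimension $2n-1$ with rational volume ratio.
\end{cor}

For singularities of unrestricted dimension, the rational factor can be removed.

\begin{thm}[Realization of volumes: klt singularities]\label{t-local}
The set of local volumes of klt singularities is the set of positive real algebraic numbers. Each such number is the local volume of a Gorenstein toric singularity.
\end{thm}

That local volumes are algebraic is a known consequence of the stable degeneration theorem (see Theorem \ref{t-algebraic}), and an irrational example appears in \cite{Blu18}. Our contribution is the opposite inclusion. Our construction needs $n\ge4$, and we do not know whether Theorem \ref{t-volume} holds for five-manifolds.

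\medskip

We prove Theorem \ref{t-main} by constructing a rational three-dimensional polytope $P$ with a suitable involution. Let $\rho(s)$ be the area of the slice of the polar polytope at level $s\in[-1,1]$, and put
\[
V_\rho(\zeta)=\int_{-1}^1\frac{\rho(s)\,ds}{(1+\zeta s)^n}.
\]
We need a generator $\theta\in(-1,1)$ of $K$ and a rational number $q>0$ with
\begin{equation}\label{e-goal}
V_\rho(\theta)=q\alpha,\qquad V_\rho'(\theta)=0,
\end{equation}
and we need the link defined by $P$ to be smooth. For smoothness, we take the lower and upper boundaries of $P$ to be graphs over unimodular triangulations of a lattice polygon. The heights of the vertices can then be any rational numbers in an open set.

A rational solution of \eqref{e-goal} also solves all the conjugate equations. We first solve these equations together with real heights, by placing the other conjugates of $\theta$ near a cluster of poles of $V_\rho$. The key technical result, Theorem \ref{t-rational}, then turns this real solution into a rational one. It uses piecewise linear shears of $P$, along which \eqref{e-goal} reduces to linear equations and a single quadric, whatever the degree of $K$.

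The paper is organized as follows. Section \ref{s-prelim} recalls the facts we need on toric singularities and studies the transform $V_\rho$. Section \ref{s-heights} introduces the polytopes and proves Theorem \ref{t-rational}. Section \ref{s-real} constructs the real solution and completes the proofs of the main results. The appendix contains two arithmetic lemmas.

\bigskip
\noindent{\bf Notation and conventions.}
The polar of a convex body $P$ with $0$ in its interior is $P^\circ=\{y: 1+\la p,y\ra\ge0\text{ for all }p\in P\}$. A planar object is \emph{symmetric} if it is invariant under $u\mapsto-u$. A lattice segment is \emph{primitive} if it contains no lattice points other than its endpoints. We write $a_+=\max(a,0)$. Except in Section \ref{ss-toric}, the integer $n\ge4$ is fixed.

\section{Preliminaries}\label{s-prelim}

\subsection{Normalized volumes of toric singularities}\label{ss-toric}

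In this section we state the known results that translate our problem into convex geometry. The local volume $\hvol(x,X)$ of an $n$-dimensional klt singularity is the infimum of $A_X(v)^n\vol(v)$ over real valuations $v$ centered at $x$ with finite log discrepancy $A_X(v)$ \cite{Li18}.

Let $N$ be a lattice of rank $n$, let $M$ be its dual, and let $A\in M$. Let $C\subset N_\bR$ be an $n$-dimensional cone generated by finitely many points of $N\cap\{A=1\}$. It defines a Gorenstein klt toric singularity $o\in X_C$. For $\xi$ in the interior of $C$, set
\[
\vol(\xi)=\int_{C^\vee}e^{-\la\xi,y\ra}\,dy,
\]
where $M$ has covolume one for the measure $dy$.

\begin{thm}\label{t-toric}
In this setting, the following hold.
\begin{enumerate}
\item {\rm(\cite{MSY06,Blu18,LX18})} The function $\vol$ is strictly convex and has a unique minimizer $\xi_0$ on $\{A=1\}$. Moreover, $\hvol(o,X_C)=\vol(\xi_0)$.
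\item {\rm(\cite{FOW09,CFO08,MSY06})} Suppose that the primitive ray generators of each facet of $C$ form part of a basis of $N$. Then the link $L$ of $o\in X_C$ is smooth and has a toric Sasaki--Einstein metric with Reeb vector $n\xi_0$ and $\nu(L)=n^{-n}\vol(\xi_0)$.
\item {\rm(\cite{Ler04})} If in addition the primitive ray generators of $C$ generate $N$, then $L$ is simply connected and $b_2(L)$ is the number of rays of $C$ minus $n$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{LX18,XZ25,DS17}]\label{t-algebraic}
The local volume of a klt singularity is a positive algebraic number.
\end{thm}

Indeed, by the stable degeneration theorem \cite{LX18,XZ25}, the local volume is the normalized volume of the Reeb vector of a K-semistable Fano cone. On the hyperplane of log discrepancy one, this vector is a nondegenerate critical point of the volume, which is a rational function over $\bQ$. Algebraicity follows as in \cite{MSY08} and \cite[Appendix]{DS17}.

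\subsection{Profiles and their transforms}

A \emph{profile} is a function $\rho$ on $[-1,1]$ that is piecewise polynomial of degree at most two, with finitely many breakpoints. We count $\pm1$ among the breakpoints. A profile is \emph{rational} if its breakpoints and coefficients are rational. For $|\zeta|<1$, put
\[
V_\rho(\zeta)=\int_{-1}^1\rho(s)(1+\zeta s)^{-n}\,ds .
\]
The substitution $y=s/(1+\zeta s)$ gives
\begin{equation}\label{e-subst}
\int_0^b s^j(1+\zeta s)^{-n}\,ds=\int_0^{b/(1+\zeta b)}y^j(1-\zeta y)^{n-2-j}\,dy .
\end{equation}
For $j\le2\le n-2$, the right side is a polynomial over $\bQ$ in $\zeta$ and $b/(1+\zeta b)$. So $V_\rho$ extends to a rational function of $\zeta$, which is regular wherever $1+\zeta b\ne0$ for all breakpoints $b$. If $\rho$ is rational, then $V_\rho\in\bQ(\zeta)$.

We use two families of profiles:
\begin{align*}
g_b^+(s)&=(s/b-1)^2\,\mathbf 1_{s\ge b},& g_b^-(s)&=(s/b-1)^2\,\mathbf 1_{s\le b} &&(0<|b|<1),\\
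\psi_b^+(s)&=s\,(s/b-1)_+,& \psi_b^-(s)&=s\,(-s/b-1)_+ &&(0<b<1).
\end{align*}
By \eqref{e-subst}, their transforms are rational in $(b,\zeta)$ and regular where $b\ne0$, $\zeta\ne\pm1$ and $1+\zeta b\ne0$. Three integrations by parts give
\begin{equation}\label{e-pole}
V_{g_b^+}(\zeta)=\frac{2}{(n-1)(n-2)(n-3)}\cdot\frac{(1+\zeta b)^{3-n}}{b^2\zeta^3}+R(b,\zeta),
\end{equation}
where the term $R$, which comes from $s=1$, is regular for $b\ne0$ and $\zeta\ne0,-1$.

From now on, $K\subset\bR$ is a number field of degree $d\ge2$. We identify $K_\bR=K\otimes_\bQ\bR$ with the space of tuples $(x^\sigma)$, indexed by the embeddings $\sigma\colon K\to\bC$, that satisfy $x^{\bar\sigma}=\overline{x^\sigma}$. The field $K$ is dense in $K_\bR$.

\begin{defn}
Let $\theta$ be a generator of $K$ over $\bQ$. A real number $b$ is \emph{$\theta$-admissible} if $1+\theta^\sigma b\ne0$ for all $\sigma$. For a profile $\rho$ with $\theta$-admissible breakpoints, set
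\[
E_\theta(\rho)=\big((V_\rho(\theta^\sigma))_\sigma,\ (V'_\rho(\theta^\sigma))_\sigma\big)\in K_\bR^2 .
\]
\end{defn}

The map $E_\theta$ is linear. Rational numbers are $\theta$-admissible, and for a rational profile we have $E_\theta(\rho)=(V_\rho(\theta),V_\rho'(\theta))\in K^2$.

\begin{lem}\label{l-span}
Let $I\subset(0,1)$ be a nonempty open interval of $\theta$-admissible numbers. Neither of the curves $b\mapsto E_\theta(g_b^+)$ and $b\mapsto E_\theta(\psi_b^+)$, for $b\in I$, lies in an affine hyperplane of $K_\bR^2$.
\end{lem}

\begin{proof}
Differentiating the defining integrals gives
\[
\partial_b^3\big(b^2V_{g_b^+}(\zeta)\big)=-2(1+\zeta b)^{-n},\qquad
\partial_b^2\big(bV_{\psi_b^+}(\zeta)\big)=b(1+\zeta b)^{-n}
\]
for $|\zeta|<1$, and hence as rational functions. Suppose that a linear form $(x,y)\mapsto\sum_\sigma(\lambda_\sigma x^\sigma+\mu_\sigma y^\sigma)$ is constant on one of the curves. In both cases we obtain
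\[
\sum_\sigma\Big(\lambda_\sigma(1+\theta^\sigma b)^{-n}-n\mu_\sigma b\,(1+\theta^\sigma b)^{-n-1}\Big)=0
\]
identically in $b$. The points $-1/\theta^\sigma$ are distinct and nonzero. The poles of order $n+1$ give $\mu_\sigma=0$, and then the poles of order $n$ give $\lambda_\sigma=0$.
\end{proof}

\section{Polytopes over a lattice polygon}\label{s-heights}

In this section we introduce families of polytopes whose rational members all have smooth links. We then give a criterion for a value of $E_\theta$ taken by a real member to be taken by a rational one.

\subsection{Height systems and smooth links}

Let $\Omega\subset\bR^2$ be a symmetric convex lattice polygon with primitive edges. Let $T=(T^+,T^-)$ be a pair of symmetric triangulations of $\Omega$ with vertex set $\Omega\cap\bZ^2$. By Pick's formula, all their triangles are unimodular.

\begin{defn}
A \emph{height system} is a pair $h=(h^+,h^-)$ of even real functions on $\Omega\cap\bZ^2$ such that $h^\pm(0)=-1$, and $h^++h^-=0$ at the vertices of $\Omega$. We extend $h^\pm$ to $\Omega$ so that it is affine on each triangle of $T^\pm$.

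Height systems form an affine space $H$ defined over $\bQ$. We let $U_T\subset H$ be the open convex set on which each $h^\pm$ is convex, with a nonzero bend along every interior edge of $T^\pm$.
\end{defn}

We assume $U_T\ne\emptyset$. Its closure $\overline{U}_T$ then consists of the $h$ for which both $h^\pm$ are convex. For such $h$, the convex function $h^++h^-$ vanishes on $\partial\Omega$ and is negative at $0$, so it is negative on the interior of $\Omega$. Thus
\[
P_h=\{(x,u)\in\bR\times\Omega:\ h^+(u)\le x\le-h^-(u)\}
\]
is a convex polytope with $0$ in its interior, and its boundary is the union of the graphs of $h^+$ and $-h^-$. For $h\in U_T$, its facets are the graphs over the triangles of $T^+$ and $T^-$.

We use coordinates $(s,\eta)$ dual to $(x,u)$. Since $(\pm1,0)\in P_h$, the polar $P_h^\circ$ lies in $\{|s|\le1\}$. Its slice at $s$ is
\begin{equation}\label{e-slice}
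\Delta_h(s)=\{\eta:\ 1+|s|h^\pm(u)+\la u,\eta\ra\ge0\text{ for all }u\in\Omega\},
\end{equation}
where $\pm$ is the sign of $s$. We call the $s$-coordinates of the vertices of $P_h^\circ$ the \emph{levels} of $P_h$. The function
\[
\rho_h(s)=\area\,\Delta_h(s)
\]
is a profile whose breakpoints are among the levels.

\begin{prop}\label{p-link}
Let $h\in U_T$ be rational, and suppose that $\theta\in(-1,1)$ satisfies $V'_{\rho_h}(\theta)=0$. Then there is a simply connected toric Sasaki--Einstein manifold $L$ of dimension $2n-1$ whose Reeb vector is $n(1,\theta,0,\dots,0)$ in rational coordinates, and which satisfies
\[
\nu(L)\in\bQ_{>0}\cdot V_{\rho_h}(\theta),\qquad b_2(L)\ge\#(\Omega\cap\bZ^2)-4 .
\]
\end{prop}

\begin{proof}
Use coordinates $(z,x,u,w)$ on $\bR\times\bR\times\bR^2\times\bR^{n-4}$. Let $C$ be the cone, and $N$ the group, generated by the vectors
\[
(1,x,u,0)\quad\text{for the vertices $(x,u)$ of $P_h$},\qquad (1,0,0,\pm e_i)\quad(1\le i\le n-4).
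\]
Then $N$ is a lattice with $N\otimes\bQ=\bQ^n$, and $A=z$ is integral on $N$. The displayed vectors are the primitive ray generators of $C$. A facet of $C$ is generated by the three vectors that come from a facet of $P_h$, together with one vector $(1,0,0,\epsilon_ie_i)$ for each $i$, where $\epsilon_i=\pm1$.

Let $N_4\subset N$ be generated by the vectors of the first kind. The projection $(z,x,u,0)\mapsto(z,u)$ maps $N_4$ to $\bZ^3$. By unimodularity, it sends the three vectors of any facet of $P_h$ to a basis of $\bZ^3$. These three vectors therefore form part of a basis of $N_4$. Since $(\pm1,0)$ are vertices of $P_h$, we have $(2,0,0,0)\in N_4$. Hence
\[
N=N_4\oplus\bigoplus_i\bZ\,(1,0,0,\epsilon_ie_i)
\]
for every choice of signs. So all parts of Theorem \ref{t-toric} apply. The bound on $b_2$ follows because $P_h$ has a vertex over every lattice point of $\Omega$.

The dual cone $C^\vee$ is the cone over $\{1\}\times P_h^\circ\times[-1,1]^{n-4}$. Integrating along its rays gives
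\[
\vol(1,\zeta,0,0)=c\cdot2^{n-4}(n-1)!\,V_{\rho_h}(\zeta)\qquad(|\zeta|<1),
\]
where $c\in\bQ_{>0}$ accounts for the normalization of the measure. The involution $(u,w)\mapsto(-u,-w)$ preserves $C$, $N$ and $A$, so it fixes the unique minimizer $\xi_0$. Thus $\xi_0=(1,\zeta,0,0)$ for some $|\zeta|<1$, and $\zeta=\theta$ by strict convexity.
\end{proof}

We will need to control $V_{\rho_h}$ at points outside $(-1,1)$, up to the boundary of $U_T$.

\begin{lem}\label{l-regular}
There is a rational function $\cV(h,\zeta)$ on $H\times\bC$ with the following property. If $h\in\overline U_T$, and $1+\zeta b\ne0$ for every level $b$ of $P_h$, then $\cV$ is regular at $(h,\zeta)$ and $\cV(h,\zeta)=V_{\rho_h}(\zeta)$.
\end{lem}

\begin{proof}
On a triangle of $T^\pm$, write $h^\pm(u)=\la m,u\ra-c$. Here $m$ and $c$ are affine functions of $h$, and convexity gives $c\ge1$ on $\overline U_T$. The facet of $P_h$ that contains the graph over this triangle corresponds to the vertex $(\pm1/c,-m/c)$ of $P_h^\circ$. This vertex is a rational function of $h$ that is regular on $\overline U_T$.

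On $U_T$, the face lattice of $P_h^\circ$ is constant. Fix an order of its vertices and take the pulling triangulation, which depends only on the order and the face lattice (see \cite{DRS10}). Since $U_T$ is connected, each tetrahedron $S$ keeps its orientation, so $\vol(S)$ is a fixed polynomial in the coordinates of its vertices. If these vertices have levels $s_0,\dots,s_3$, then
\[
\int_S(1+\zeta s)^{-n}\,ds\,d\eta=\frac{6\,\vol(S)}{(n-1)!}\,
\Big(-\frac{\partial}{\partial z}\Big)^{n-4}\prod_{i=0}^3\frac1{z+\zeta s_i}\,\bigg|_{z=1}\qquad(|\zeta|<1).
\]
This follows by differentiating the identity $\int_S(z+\zeta s)^{-4}=\vol(S)\prod_i(z+\zeta s_i)^{-1}$.

Let $\cV$ be the sum of the right sides. It has the stated regularity, and it equals $V_{\rho_h}(\zeta)$ for $h\in U_T$ and $|\zeta|<1$. By continuity, the equality holds for $h\in\overline U_T$ and $|\zeta|<1$. For each such $h$, it is then an equality of rational functions of $\zeta$.
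\end{proof}

\subsection{From real heights to rational heights}

\subsubsection{A rationality result and outline of proof}\label{sss-marked}

Put $k=2d+6$. Assume that we are given pairwise non-proportional primitive vectors $u_1,\dots,u_k\in\bZ^2$ such that
\begin{equation}\label{e-marked}
\text{$2u_i$ is a vertex of $\Omega$, and $[0,2u_i]$ is a union of edges in both $T^+$ and $T^-$.}
\end{equation}
Let $H_0\subset H$ be the affine subspace on which $h^\pm(2u_i)=0$ for all $i$. If $h\in U_T\cap H_0$, then $P_h$ has two vertices over $u_i$, so $h^\pm(u_i)<\frac12(h^\pm(0)+h^\pm(2u_i))=-\frac12$. We can therefore define
\begin{equation}\label{e-beta}
\beta_i^\pm=-\frac1{2h^\pm(u_i)}\in(0,1),\qquad
\gamma_i=2\big(s-\psi^+_{\beta_i^+}-\psi^-_{\beta_i^-}\big).
\end{equation}

\begin{thm}\label{t-rational}
Let $\theta$ generate $K$, and let $h\in U_T\cap H_0$. Assume that
\begin{enumerate}
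\item the levels of $P_h$ are $\theta$-admissible, and $E_\theta(\rho_h)\in K^2$;
\item the numbers $\beta_i^\pm$ are rational, and $E_\theta(\gamma_1),\dots,E_\theta(\gamma_k)$ span $K_\bR^2$.
\end{enumerate}
Then there is a rational $h'\in U_T$ with $E_\theta(\rho_{h'})=E_\theta(\rho_h)$.
\end{thm}

Replacing $h$ by a nearby rational point creates a small error in $K^2$. A general change of heights moves the poles of $V_{\rho_h}$, so correcting the error in that way leads to equations of high degree. We use instead the shears of $P_h$ that bend along the lines $\bR u_i$. These are parallel movements of the vertices, of the kind introduced by Rogers and Shephard \cite{RS58}. They change each slice $\Delta_h(s)$ by a formal Minkowski sum of segments. The only nonlinear term in the area is then a multiple of the fixed profile $s^2$, which leaves one quadric to solve over $\bQ$.

\subsubsection{Proof of Theorem \ref{t-rational}}

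For $t\in\bR^k$, set
\[
\delta_t(u)=\sum_it_i|\det(u_i,u)|,\qquad h_t=(h^++\delta_t,\ h^--\delta_t),\qquad
D(t)=4\sum_{i<j}|\det(u_i,u_j)|\,t_it_j .
\]
If $h\in H$, then $h_t\in H$.

\begin{lem}\label{l-shear}
If $h\in U_T\cap H_0$ and $h_t\in U_T$, then
\[
\rho_{h_t}=\rho_h+\sum_it_i\gamma_i+D(t)\,s^2 .
\]
\end{lem}

\begin{proof}
By \eqref{e-marked} and symmetry, $\delta_t$ is linear on each triangle of $T^\pm$. So $h_t^\pm=h^\pm\pm\delta_t$ on all of $\Omega$.

Fix $s\in(-1,1)$ with sign $\pm$, and put $\varphi=1+|s|h^\pm$. This function is convex and even, with minimum $\varphi(0)=1-|s|>0$. The function
\[
G(v)=\inf\{\lambda\,\varphi(v/\lambda):\ \lambda>0,\ v\in\lambda\Omega\}
\]
is even, convex and positively homogeneous. A linear form is at most $G$ on $\bR^2$ exactly when it is at most $\varphi$ on $\Omega$. By \eqref{e-slice}, $G$ is therefore the support function of $\Delta_h(s)$. Replacing $h$ by $h_t$ replaces $\varphi$ by $\varphi+s\delta_t$. Since $\delta_t$ is positively homogeneous, the support function of $\Delta_{h_t}(s)$ is $G+s\delta_t$.

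Mixed area extends to a symmetric bilinear form $a$ on the linear span of the support functions of planar convex sets, and $a(G,G)$ is the area (see \cite[Chapter 5]{Sch14}). The function $|\det(u_i,\cdot)|$ is the support function of a segment, and $a(G_1,|\det(u_i,\cdot)|)=2G_1(u_i)$ for every even support function $G_1$. Expanding $a(G+s\delta_t,G+s\delta_t)$ gives
\[
\rho_{h_t}(s)=\rho_h(s)+4s\sum_it_iG(u_i)+D(t)s^2 .
\]
Finally, $G(u_i)$ is the minimum of $\varphi(ru_i)/r$ over $0<r\le2$. This quotient is decreasing on $(0,1]$ and monotone on $[1,2]$. Hence
\[
G(u_i)=\min\Big(1-\frac{|s|}{2\beta_i^\pm},\ \frac12\Big)=\frac12-\frac12\Big(\frac{|s|}{\beta_i^\pm}-1\Big)_+,
\]
so that $4sG(u_i)=\gamma_i(s)$.
\end{proof}

The next lemma is a special case of Minkowski's inequality for mixed areas, with its equality case.

\begin{lem}\label{l-definite}
The form $D$ is negative definite on the hyperplane $\sum_it_i|u_i|=0$.
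\end{lem}

\begin{proof}
Let $\phi_i$ be the argument of $u_i$, and put $r_i=t_i|u_i|$. The Fourier series of $|\sin\phi|$ gives
\[
D(t)=2\sum_{i,j}r_ir_j|\sin(\phi_i-\phi_j)|
=\frac4\pi\Big(\sum_jr_j\Big)^2-\frac8\pi\sum_{m\ge1}\frac{\big|\sum_jr_je^{2m\sqrt{-1}\phi_j}\big|^2}{4m^2-1}.
\]
The numbers $e^{2\sqrt{-1}\phi_j}$ are distinct. By the Vandermonde determinant, the last sum vanishes only when all $r_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rational}]
The profiles $\gamma_i$ are rational. By (2), the formula $\Lambda(t)=\sum_it_iE_\theta(\gamma_i)$ defines a surjective linear map $\bQ^k\to K^2$. By Lemma \ref{l-definite}, the restriction of $D$ to $\ker\Lambda$ has rank at least $k-2d-1=5$.

The values $h^\pm(u_i)$ are rational. So we can choose rational points $h^{(m)}\in U_T\cap H_0$ that converge to $h$ and have the same values at the $u_i$. They have the same profiles $\gamma_i$ as $h$. By (1) and Lemma \ref{l-regular}, the errors
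\[
e_m=E_\theta(\rho_h)-E_\theta(\rho_{h^{(m)}})\in K^2
\]
tend to $0$ in $K_\bR^2$. For large $m$, Lemma \ref{l-quadric} gives $t^{(m)}\in\bQ^k$, tending to $0$, with
\[
\Lambda(t^{(m)})+D(t^{(m)})\,E_\theta(s^2)=e_m .
\]
The rational point $h'=(h^{(m)})_{t^{(m)}}$ tends to $h$, so it lies in $U_T$ for large $m$. By Lemma \ref{l-shear}, $E_\theta(\rho_{h'})=E_\theta(\rho_h)$.
\end{proof}

\section{Construction of a real solution}\label{s-real}

We now fix $\alpha\in K$ with $\alpha>0$ and construct data that satisfy the hypotheses of Theorem \ref{t-rational}. In Section \ref{ss-profile}, we solve all conjugates of \eqref{e-goal} with a profile close to the constant $1$. In Section \ref{ss-prism}, we realize such a profile by a polytope over a lattice polygon. In Section \ref{ss-completion}, we perturb this polytope into some $U_T$ and prove the main results.

\subsection{Prescribing all conjugates}\label{ss-profile}

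Put $J=6d-2$. Given signs $\epsilon_1,\dots,\epsilon_J$, we write
\[
\rho_{b,c}=1-\sum_{j=1}^Jc_j\,g_{b_j}^{\epsilon_j}.
\]

\begin{prop}\label{p-profile}
For every $\delta>0$, there exist a generator $\theta\in(-1,1)$ of $K$, a number $q\in\bQ_{>0}$, signs $\epsilon_j$, $\theta$-admissible numbers $b_j$ with $\frac14\le|b_j|\le\frac34$, and numbers $c_j\in(0,\delta)$ such that
\[
E_\theta(\rho_{b,c})=(q\alpha,0)
\]
and the derivative of $E_\theta(\rho_{b,c})$ with respect to $b\in\bR^J$ is surjective.
\end{prop}

\begin{proof}
Consider the even profile $\rho_*=1-c_*(g^+_{3/4}+g^-_{-3/4})$. We have $V_{\rho_*}'(0)=0$, and $V_{\rho_*}(0)$ is a nonconstant affine function of $c_*$ with value $2$ at $c_*=0$. Choose $c_*\in(0,\delta)$ so that $q:=V_{\rho_*}(0)/\alpha$ is positive and rational.

Let $\Sigma$ be the set of the $d-1$ embeddings of $K$ other than the given one. Choose distinct complex numbers $\omega_\sigma$, for $\sigma\in\Sigma$, with $\omega_{\bar\sigma}=\overline{\omega_\sigma}$. Since $n\ge4$, the $2d-2$ rational functions $(\omega_\sigma-y)^{3-n}$ and $(\omega_\sigma-y)^{2-n}$ of $y$ are linearly independent. So there are real numbers $y_1,\dots,y_{2d-2}$, different from all $\omega_\sigma$, for which the square matrix
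\begin{equation}\label{e-matrix}
\big((\omega_\sigma-y_j)^{3-n},\ (\omega_\sigma-y_j)^{2-n}\big)_{\sigma,j}
\end{equation}
is invertible.

For small $r>0$, put $b_j=\frac12+ry_j$. Since $K$ is dense in $K_\bR$, we can choose $\theta=\theta(r)\in K$ with
\[
|\theta|<r,\qquad \Big|-\frac1{\theta^\sigma}-\frac12-r\omega_\sigma\Big|<r^2\quad(\sigma\in\Sigma).
\]
For small $r$, the conjugates of $\theta$ are distinct, so $\theta$ generates $K$. For $\sigma\in\Sigma$, as $r\to0$,
\[
\theta^\sigma\to-2,\qquad r^{-1}(1+\theta^\sigma b_j)\to2(\omega_\sigma-y_j).
\]
In particular, the $b_j$ are $\theta$-admissible for small $r$. By \eqref{e-pole}, there are nonzero constants $\kappa_1,\kappa_2$, depending only on $n$, with
\begin{equation}\label{e-limits}
r^{n-3}V_{g^+_{b_j}}(\theta^\sigma)\to\kappa_1(\omega_\sigma-y_j)^{3-n},\qquad
r^{n-2}V'_{g^+_{b_j}}(\theta^\sigma)\to\kappa_2(\omega_\sigma-y_j)^{2-n}.
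\end{equation}
At the given embedding, $V_{g^+_{b_j}}(\theta)$ and $V'_{g^+_{b_j}}(\theta)$ stay bounded.

Let $B>0$ be a constant to be chosen, and consider
\begin{equation}\label{e-ansatz}
\rho=1-c_+g^+_{3/4}-c_-g^-_{-3/4}-r^{n-3}\sum_{j=1}^{2d-2}\big((B+x_j)\,g^+_{b_j}+B\,g^-_{b_j}\big).
\end{equation}
The equation $E_\theta(\rho)=(q\alpha,0)$ is a square real linear system in the $2d$ unknowns $c_\pm,x_j$. Multiply the equations $V_\rho'(\theta^\sigma)=0$, for $\sigma\in\Sigma$, by $r$, and let $r\to0$. The terms involving $B$ tend to zero, because $g_{b_j}^++g_{b_j}^-=(s/b_j-1)^2$ has no breakpoint other than $\pm1$. By \eqref{e-limits}, the system converges to a block triangular system that does not depend on $B$.

The two limiting equations at the given embedding involve only $c_\pm$. The one for the derivative forces $c_+=c_-$, and the other then forces $c_\pm=c_*$. In the remaining equations, the matrix of the $x_j$ is \eqref{e-matrix} up to nonzero row factors. So the limiting system is invertible. Let $x_j^0$ be the values of the $x_j$ in its solution, and choose $B>\max_j|x_j^0|$. For small $r$, the system is invertible and its solution is close to the limiting one. Then all $4d-2$ coefficients $c_\pm$, $r^{n-3}(B+x_j)$ and $r^{n-3}B$ lie in $(0,\delta)$, and all $b_j$ lie in $(\frac14,\frac34)$. Fix such an $r$.

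It remains to obtain surjectivity. By Lemma \ref{l-span}, there are $2d$ further $\theta$-admissible numbers $b\in(\frac14,\frac34)$ at which the vectors $\partial_bE_\theta(g_b^+)$ form a basis of $K_\bR^2$. Subtract the corresponding profiles $g_b^+$ from \eqref{e-ansatz}, with very small positive coefficients, and solve the invertible system for $c_\pm,x_j$ again. The resulting profile has $J$ terms and all the required properties.
\end{proof}

\subsection{Truncated prisms}\label{ss-prism}

Fix an even integer $m\ge\max(J,2k)$. Let $\Omega_0$ be a symmetric convex polygon with vertices $a_1,\dots,a_{2m}$ in cyclic order. For $1\le j\le J$, take $0<|b_j|<1$ and a point
\[
p_j=\lambda_ja_j+\lambda_j'a_{j+1},\qquad \lambda_j,\lambda'_j>0,\qquad \mu_j:=\lambda_j+\lambda_j'\ne1 .
\]
Define
\[
P(a,p,b)=\conv\Big\{(\pm1,0),\ (0,a_i),\ \Big(\frac{\mu_j-1}{b_j},\pm p_j\Big)\Big\}\subset\bR\times\bR^2 .
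\]
Put $\ell_i(\eta)=1+\la a_i,\eta\ra$. The polar of $P(a,p,b)$ is the prism $[-1,1]\times\Omega_0^\circ$, cut by the inequalities
\begin{equation}\label{e-cut}
\lambda_j\ell_j+\lambda_j'\ell_{j+1}\ge(1-\mu_j)(s/b_j-1)
\end{equation}
and by their images under $\eta\mapsto-\eta$. Let $\epsilon_j$ be the sign of $(1-\mu_j)/b_j$. The right side of \eqref{e-cut} is positive exactly when $\epsilon_j(s-b_j)>0$.

We call $(a,p,b)$ \emph{small} if, on the end face $s=\epsilon_j$, each cut removes less than half of each of the two sides adjacent to its corner. This condition is open, and it is invariant under a simultaneous scaling of $a$ and $p$.

\begin{lem}\label{l-prism}
Suppose that $(a,p,b)$ is small, and let $P=P(a,p,b)$.
\begin{enumerate}
\item $P$ is simplicial, and its face lattice is locally constant in $b$. The points $(\pm1,0)$ are vertices, and each is joined by an edge to every $(0,a_i)$.
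\item The vertices of $P^\circ$ have $s$-coordinates $\pm1$ and $b_j$. In particular, no facet of $P$ is parallel to the $x$-axis.
\item The projection $\Omega\subset\bR^2$ of $P$ has as its vertices all the $a_i$, and those $\pm p_j$ with $\mu_j>1$.
\item The slice of $P^\circ$ at $s$ has area $\area(\Omega_0^\circ)\cdot\rho_{b,c}(s)$, where
\begin{equation}\label{e-c}
c_j=\frac{(1-\mu_j)^2}{\lambda_j\lambda_j'\,|\det(a_j,a_{j+1})|\,\area(\Omega_0^\circ)} .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The cut \eqref{e-cut} removes a tetrahedron at one vertex of the end face $s=\epsilon_j$. This tetrahedron extends along the lateral edge $\ell_j=\ell_{j+1}=0$ as far as $s=b_j$. The $2J$ cuts use distinct lateral edges, and by smallness the tetrahedra are disjoint. So $P^\circ$ is a simple polytope, obtained from the prism by truncating distinct vertices. Each end face still shares an edge with each lateral face. This gives (1) and (2).

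The polygon $\Omega$ is the polar of the slice at $s=0$. All sides of $\Omega_0^\circ$ survive in that slice, and the $j$-th cut contributes a side exactly when $\mu_j>1$. This gives (3).

When $\epsilon_j(s-b_j)>0$, the $j$-th cut and its mirror image each remove from the slice at $s$ a triangle of area
\[
\frac{(1-\mu_j)^2(s/b_j-1)^2}{2\lambda_j\lambda_j'\,|\det(a_j,a_{j+1})|}.
\]
This gives (4).
\end{proof}

The numbers \eqref{e-c} do not depend on $b$, and they are invariant under a simultaneous scaling of $a$ and $p$.

\begin{prop}\label{p-lattice}
There are a generator $\theta\in(-1,1)$ of $K$, a number $q\in\bQ_{>0}$, and small data $(a,p,b)$ with $a_i,p_j\in\bZ^2$, such that the following hold.
\begin{enumerate}
\item The edges of $\Omega$ are primitive, and $a_{2i}=2u_i$ with $u_i$ primitive for $1\le i\le k$.
\item The $b_j$ are $\theta$-admissible, $E_\theta(\rho_{b,c})=(q\alpha,0)$, and the derivative of $E_\theta(\rho_{b,c})$ with respect to $b$ is surjective.
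\end{enumerate}
Moreover, $\#(\Omega\cap\bZ^2)$ can be taken arbitrarily large.
\end{prop}

\begin{proof}
Start with a regular $2m$-gon $\Omega_0$, and take $\lambda_j=\lambda_j'=\mu_j/2$. As $\mu_j$ tends to $1$ from either side, \eqref{e-c} takes all sufficiently small positive values. At the same time, the size of the cut on the end face tends to zero, uniformly for $\frac14\le|b_j|\le\frac34$. So there is a $\delta>0$ such that all signs $\epsilon_j$, all such $b_j$ and all $c_j\in(0,\delta)$ come from small data. Applying Proposition \ref{p-profile} with this $\delta$ gives $\theta$, $q$ and real small data that satisfy (2).

The vertices $a_i$ with $i$ even are pairwise non-adjacent in $\Omega$. They form a symmetric set, because $m$ is even. Apply Lemma \ref{l-polygon} to $\Omega$ with these vertices marked. For large $R$, it gives lattice points within $o(R)$ of the vertices of $R\Omega$. For each $j$ with $\mu_j<1$, choose also a lattice point nearest to $Rp_j$.

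After division by $R$, the new points converge to the old ones. So for large $R$ they form small data, with the same signs $\epsilon_j$ and the same set of indices $j$ with $\mu_j>1$. By Lemma \ref{l-prism}(3), the new projection is the polygon given by Lemma \ref{l-polygon}. Hence (1) holds, and the number of lattice points in this polygon tends to infinity.

The new coefficients \eqref{e-c} converge to the old ones. Since the derivative in $b$ is surjective, the implicit function theorem restores the equation in (2) by a change of $b$ that tends to zero. All the other conditions are open.
\end{proof}

\subsection{Refinement and proofs of the main results}\label{ss-completion}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take $\theta$, $q$ and $(a,p,b^0)$ from Proposition \ref{p-lattice}. The number $q'=q\cdot\area(\Omega_0^\circ)$ is rational, because $\Omega_0$ is a lattice polygon. The vectors $u_1,\dots,u_k$ are pairwise non-proportional, because $2k\le m$.

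\medskip\noindent{\it Step 1: the triangulations.}
Let $b$ be close to $b^0$. By Lemma \ref{l-prism}, the boundary of $P(a,p,b)$ is the union of the graphs of $f_b^+$ and $-f_b^-$, for even convex functions $f_b^\pm$ on $\Omega$. They satisfy
\[
f_b^\pm(0)=-1,\qquad f_b^\pm(a_i)=0,\qquad f_b^++f_b^-=0\ \text{ on }\partial\Omega .
\]
The domains of linearity of $f_b^\pm$ form a symmetric lattice triangulation $S^\pm$. It does not depend on $b$, and each segment $[0,a_i]$ is one of its edges.

We refine $S^\pm$ by the usual pulling procedure (see \cite{DRS10}), starting from $f^\pm_{b^0}$. Suppose that a lattice point $v\in\Omega$ is not yet a vertex. It is interior to $\Omega$, since the edges of $\Omega$ are primitive. No triangle contains both $v$ and $-v$, since $0$ is a vertex. Perform stellar subdivisions at $v$ and $-v$, and lower the function at these two points by the same sufficiently small amount. The new function is even and convex, and it bends along every interior edge of the new triangulation.

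After finitely many steps, we obtain symmetric refinements $T^\pm$ of $S^\pm$ with vertex set $\Omega\cap\bZ^2$. They satisfy \eqref{e-marked}, and the final functions give a point $h_1^0\in U_T\cap H_0$. The restrictions of $f_b^\pm$ to the lattice points give a point $h_0(b)\in\overline U_T\cap H_0$. It depends smoothly on $b$, and $P_{h_0(b)}=P(a,p,b)$.

\medskip\noindent{\it Step 2: a real solution in $U_T$.}
For $(b,\tau,h_1)$ near $(b^0,0,h_1^0)$ in $\bR^J\times\bR\times H_0$, put
\[
h=(1-\tau)h_0(b)+\tau h_1,\qquad
\Phi(b,\tau,h_1)=\big((\cV(h,\theta^\sigma))_\sigma,\ (\partial_\zeta\cV(h,\theta^\sigma))_\sigma\big)\in K_\bR^2 .
\]
The levels $\pm1$ and $b_j^0$ of $P_{h_0(b^0)}$ are $\theta$-admissible. So $\Phi$ is smooth by Lemma \ref{l-regular}. By Lemma \ref{l-prism}(4),
\[
\Phi(b,0,h_1)=\area(\Omega_0^\circ)\cdot E_\theta(\rho_{b,c}).
\]
Thus $\Phi(b^0,0,h_1^0)=(q'\alpha,0)$, and $\partial_b\Phi$ is surjective at this point. By the implicit function theorem, for every $(\tau,h_1)$ near $(0,h_1^0)$ there is a $b$ near $b^0$ with $\Phi(b,\tau,h_1)=(q'\alpha,0)$.

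Fix a small $\tau>0$. For every $h_1$ near $h_1^0$, the resulting $h$ lies in $U_T\cap H_0$ by convexity. Its levels are $\theta$-admissible by continuity, and
\begin{equation}\label{e-real}
E_\theta(\rho_h)=(q'\alpha,0).
\end{equation}

\medskip\noindent{\it Step 3: the choice of $h_1$.}
Since $f_b^\pm$ is affine on $[0,2u_i]$, we have
\[
h^\pm(u_i)=-\tfrac12(1-\tau)+\tau h_1^\pm(u_i),
\]
independently of $b$. The $2k$ values $h_1^\pm(u_i)$ can be varied independently in $H_0$. So the numbers $\beta_i^\pm$ of \eqref{e-beta} can be prescribed arbitrarily in some open box. We shrink this box so that its sides consist of $\theta$-admissible numbers.

Choose the $\beta_i^-$ to be rational, and then choose rational $\beta_1^+,\dots,\beta_k^+$ in turn. Suppose that the vectors $E_\theta(\gamma_j)$ with $j<i$ span a proper subspace of $K_\bR^2$. As a function of $\beta_i^+$, the vector $E_\theta(\gamma_i)$ is a constant minus $2E_\theta(\psi^+_{\beta_i^+})$. By Lemma \ref{l-span} and continuity, some rational $\beta_i^+$ puts it outside that subspace. Since $k\ge2d$, we can arrange that the $E_\theta(\gamma_i)$ span $K_\bR^2$.

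\medskip\noindent{\it Step 4: conclusion.}
By \eqref{e-real} and Theorem \ref{t-rational}, there is a rational $h'\in U_T$ with
\[
V_{\rho_{h'}}(\theta)=q'\alpha,\qquad V'_{\rho_{h'}}(\theta)=0 .
\]
Since $|\theta|<1$, Proposition \ref{p-link} gives a simply connected toric Sasaki--Einstein manifold $L$ with $\nu(L)\in\bQ_{>0}\cdot\alpha$ and Reeb vector $n(1,\theta,0,\dots,0)$. As $\theta$ is irrational, $L$ has rank two, and $K(L)=\bQ(\theta)=K$. The last assertion of Proposition \ref{p-lattice} makes $b_2(L)$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-volume} and Corollary \ref{c-degree}]
The number $\nu(L)$ is always algebraic by \cite{MSY08}. Conversely, given a positive algebraic number $\alpha$, apply Theorem \ref{t-main} with $K=\bQ(\alpha,\sqrt2)$. For the corollary, apply Theorem \ref{t-main} to $K$ and a positive generator $\alpha$ of $F$.
\end{proof}

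\begin{proof}[Proof of Theorem \ref{t-local}]
One inclusion is Theorem \ref{t-algebraic}. For the other, let $\alpha>0$ be algebraic. The case $n=4$ of the construction above gives toric data $(N,A,C)$ of rank four with $\hvol(o,X_C)=4^4q\alpha$, where $q\in\bQ_{>0}$. Choose an integer $l>4$ such that $r=l^lq$ is an integer. Consider
\[
N_1=N\oplus\bZ^{l-4},\qquad C_1=C\times\bR_{\ge0}^{l-4},\qquad A_1(\xi,x)=A(\xi)+\sum_ix_i .
\]
The volume function of $C_1$ is $\vol(\xi)/\prod_ix_i$. For fixed $a=A(\xi)$, the minimum of $\vol(\xi)$ is $q\alpha\,(4/a)^4$. By Theorem \ref{t-toric}(1) and the inequality of arithmetic and geometric means, the local volume is
\[
\min_{a+\sum x_i=1}\ \frac{q\alpha}{(a/4)^4\prod_ix_i}=l^lq\alpha=r\alpha .
\]
Now choose a primitive $e\in N_1$ with $A_1(e)=0$, and replace $N_1$ by $N_1+\bZ\,e/r$. The form $A_1$ is still integral, so the new toric singularity is Gorenstein. The dual lattice is replaced by a sublattice of index $r$, which divides the volume function by $r$. The local volume is therefore $\alpha$.
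\end{proof}

\appendix
\section{Two arithmetic lemmas}

This appendix proves the two approximation statements used above. The first is an elementary sieve, and the second is an application of Meyer's theorem on quadratic forms.

\begin{lem}\label{l-polygon}
Let $\Omega\subset\bR^2$ be a symmetric convex polygon with a nonempty symmetric set of pairwise non-adjacent marked vertices. For all large $R$, there is a symmetric convex lattice polygon whose vertices correspond to those of $R\Omega$ and lie within $o(R)$ of them, such that every edge is primitive and every marked vertex is twice a primitive vector.
\end{lem}

\begin{proof}
Fix $\lambda,B>0$. We claim that the following holds for large $R$. Given lattice points $a,a'$ and a square of side $\lambda R$ parallel to the axes, all within distance $BR$ of the origin, the square contains a lattice point $v$ such that $v-a$ and $v-a'$ are primitive.

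Indeed, if $v-a$ is not primitive, it is divisible by a prime $p\le2BR$. The number of such $v$ in the square is at most
\[
\sum_{p\le2BR}\Big(\frac{\lambda R}p+1\Big)^2\le\lambda^2R^2\sum_p\frac1{p^2}+O(R\log R).
\]
The same bound holds for $a'$. The square contains $\lambda^2R^2+O(R)$ lattice points, and
\[
\sum_p\frac1{p^2}<\frac14+\Big(\frac{\pi^2}8-1\Big)<\frac12 .
\]
This proves the claim.

For each opposite pair $\pm v_0$ of marked vertices, use the claim with $a=a'=0$ to find a primitive $u$ near $Rv_0/2$, and take the vertices $\pm2u$. Next, go along the boundary from one marked vertex to its negative, and choose the unmarked vertices in turn. Each has at most two neighbours that are already chosen, so the claim makes the edges to these neighbours primitive. Complete the polygon by symmetry. Every edge has an unmarked endpoint, so every edge is primitive.

Finally, let $\lambda$ tend to zero sufficiently slowly as $R\to\infty$. For large $R$, the chosen points are in convex position and have the correct cyclic order.
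\end{proof}

\begin{lem}\label{l-quadric}
Let $\Lambda\colon\bQ^k\to W$ be a surjective linear map of $\bQ$-vector spaces, and let $w\in W$. Let $D$ be a quadratic form on $\bQ^k$ whose restriction to $\ker\Lambda$ has rank at least five. If $e_m\in W$ tends to $0$ in $W\otimes\bR$, then for large $m$ there are $t^{(m)}\in\bQ^k$, tending to $0$, such that
\[
\Lambda(t^{(m)})+D(t^{(m)})\,w=e_m .
\]
\end{lem}

\begin{proof}
Let $S\colon W\to\bQ^k$ be a linear section of $\Lambda$. For $y\in\bQ$ and $v\in\ker\Lambda$, the vector $t=S(e-yw)+v$ satisfies $\Lambda(t)+D(t)w=e$ as soon as
\[
F_e(y,v):=D\big(S(e-yw)+v\big)-y=0 .
\]
We have $F_0(0,0)=0$ and $\partial_yF_0(0,0)=-1$. By the implicit function theorem, for large $m$ the quadric $F_{e_m}=0$ has a smooth real point $(y_m,0)$, with $y_m\to0$.

The homogenization of $F_{e_m}$ is a rational quadratic form of rank at least five. It is indefinite, because it has a nonsingular real zero. Meyer's theorem says that an indefinite nondegenerate rational form in at least five variables has a nontrivial rational zero \cite[Chapter IV]{Ser73}. Applied modulo the radical, it gives a smooth rational point on the projective quadric. Projection from this point is birational over $\bQ$, so the rational points are dense in the smooth real locus. A rational point within distance $1/m$ of $(y_m,0)$ gives the required $t^{(m)}$.
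\end{proof}

\end{document}
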